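\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=80pt, bottom=90pt, left=70pt, right=70pt]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Mn}{M${}^\natural$}

\begin{document}
\title{A Short Proof of Discrete Convexity in Joint Winner Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iwamasa, Murota, and \v{Z}ivn\'y proved that the binary costs of a valued constraint satisfaction problem are \Mn-convex completable if and only if they have the joint winner property and are Z-free.
We give a short proof of this theorem from the definitions, with infinite costs allowed.
An explicit formula fills in the missing coefficients, and a greedy matching produces the exchanges required for \Mn-convexity.
The proof needs no local exchange theorem, no tree representation, and no analysis of cycles.
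\end{abstract}

\section{Introduction}
A binary {\it valued constraint satisfaction problem (VCSP)} asks for the minimum of a sum of functions, each depending on at most two variables.
The problem is NP-hard, but Cooper--\v{Z}ivn\'y~\cite{CZ11} solved it in polynomial time under the {\it joint winner property (JWP)}, by a reduction to {\it Z-free} instances.
Iwamasa--Murota--\v{Z}ivn\'y~\cite{IMZ18} explained this result through {\it \Mn-convexity}~\cite{Murota03,MS99}.
They regard the binary costs as some of the coefficients of a quadratic set function.
Their main theorem says that the remaining coefficients can be chosen to make this function \Mn-convex exactly when the instance has the JWP and is Z-free.

The proof in~\cite{IMZ18} has two halves.
The first translates \Mn-convexity into an inequality on triples of coefficients, the {\it anti-ultrametric property}.
It quotes the theorem that local exchange conditions imply the full exchange axiom~\cite{RGP02,ST15}.
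The later papers~\cite{Iwamasa18,HIMZ19} also rely on a local exchange theorem.
Another known route first represents the coefficients by a tree and then uses the \Mn-convexity of laminar convex functions (see~\cite{HM04} and~\cite[Section~6.3]{Murota03}).
The second half constructs the completion.
It describes the anti-ultrametric property by the connected components of level graphs, derives a criterion in terms of chordless cycles, and determines the chordless cycles of a complete multipartite graph.

In this paper each half is replaced by a direct argument:
\begin{itemize}
\item To verify the exchange axiom for two sets, we match their elements greedily, largest coefficient first.
Every element can then be exchanged with its partner (Lemma~\ref{lem:exchange}).
\item We fill in each missing coefficient by a maximum over a single intermediate element.
One short induction gives the anti-ultrametric property, with the JWP in the base case and Z-freeness in the inductive step (Lemma~\ref{lem:fill}).
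\end{itemize}
The whole proof is in Section~\ref{sec:proofs} and quotes no other result.

The contribution lies in these two arguments; the theorem and the statement of Lemma~\ref{lem:exchange} are from~\cite{IMZ18}.
Our completion formula is, with the order reversed, the classical formula for the subdominant ultrametric restricted to paths with two edges.
Dovgoshey--Petrov~\cite[Theorem~3.3]{DP13} use the unrestricted formula, under a hypothesis on all cycles.
For two variables, Z-freeness corresponds to Furnas's ultrametric inequality for rectangular matrices, and such matrices are completed in this way in data analysis (see~\cite{DDFC84}).
The closest precedent we know for the matching argument is due to Grinberg--Petrov~\cite{GP21}.
They pair points of an ultrametric space with successive nearest points, and so find an element that can be moved between two sets whose sizes differ by one.
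We choose a best pair overall at each step, which makes the comparison work at both ends of the pair and lets us exchange any prescribed element.

\paragraph{Notations.}
We write $\mathbf{R}$ for the reals, $\mathbf{R}_+$ for the nonnegative reals, and $\overline{\mathbf{R}}$, $\overline{\mathbf{R}}_+$ for these sets with $+\infty$ adjoined.
Let $[r] := \{1,\dots,r\}$.
We identify a $0$-$1$ vector with its support, and abbreviate $X \cup \{u\}$ and $X \setminus \{u\}$ to $X+u$ and $X-u$.

\section{Preliminaries}
\paragraph{Joint Winner Property.}
Let $D_1,\dots,D_r$ be nonempty finite sets, and let
\begin{align}\label{eq:f}
f(x_1,\dots,x_r) = \sum_{i \in [r]} c_i(x_i) + \sum_{1 \leq i<j \leq r} c_{ij}(x_i,x_j),
\end{align}
with $c_i : D_i \to \mathbf{R}_+$ and $c_{ij} : D_i \times D_j \to \overline{\mathbf{R}}_+$.
Put $c_{ji}(b,a) := c_{ij}(a,b)$.
Following~\cite{CZ11,IMZ18}, we say that $f$ has the {\it JWP} if
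\[
c_{ij}(a,b) \geq \min\{c_{ik}(a,c), c_{jk}(b,c)\}
\]
whenever $i,j,k$ are distinct and $(a,b,c) \in D_i \times D_j \times D_k$.
Such an $f$ is {\it Z-free} if, in every $2 \times 2$ submatrix of every $c_{ij}$, the minimum occurs in at least two of the four positions.

\paragraph{\Mn-Convexity.}
Let $U$ be a finite set.
A function $g : 2^U \to \overline{\mathbf{R}}$ is {\it \Mn-convex} if, for all $X,Y \subseteq U$ and $u \in X \setminus Y$, at least one of the following holds:
\begin{align}
g(X)+g(Y) &\geq g(X-u)+g(Y+u), \label{eq:move}\\
g(X)+g(Y) &\geq g(X-u+v)+g(Y+u-v) \quad \text{for some } v \in Y \setminus X. \label{eq:swap}
\end{align}
We consider quadratic functions
\begin{align}\label{eq:g}
g(X) = \sum_{u \in X} h_u + \sum_{\{u,v\} \subseteq X} h_{uv},
\end{align}
where $h_u \in \mathbf{R}$, $h_{uv} = h_{vu} \in \overline{\mathbf{R}}$, and the second sum runs over the two-element subsets of $X$.
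The family $(h_{uv})$ is {\it anti-ultrametric} if
\begin{align}\label{eq:ultra}
h_{uv} \geq \min\{h_{uw},h_{wv}\}
\end{align}
for all distinct $u,v,w \in U$.

\begin{lem}\label{lem:exchange}
The function~\eqref{eq:g} is \Mn-convex if and only if $(h_{uv})$ is nonnegative and anti-ultrametric.
\end{lem}

This is~\cite[Lemma~2]{IMZ18}. We prove it from the definition in Section~\ref{sec:proofs}.

\section{\Mn-Convexity in Joint Winner Property}
\paragraph{\Mn-Convex Completion Problem.}
Given $f$ as in~\eqref{eq:f}, let $U := \{(i,a) \mid i \in [r],\ a \in D_i\}$.
This set is partitioned into the {\it blocks} $U_i := \{i\} \times D_i$.
Set
\begin{align}\label{eq:h}
h_{(i,a)} := c_i(a), \qquad h_{(i,a),(j,b)} := c_{ij}(a,b) \quad (i \neq j).
\end{align}
The coefficient $h_{uv}$ is left undefined when $u$ and $v$ lie in the same block.
We call $(h_{uv})$ {\it \Mn-convex completable} if some choice of the undefined coefficients in $\overline{\mathbf{R}}$ makes~\eqref{eq:g} \Mn-convex.
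For every choice we have $f(x) = g(\{(i,x_i) \mid i \in [r]\})$.
Hence an \Mn-convex completion turns the VCSP into the minimization of an \Mn-convex function over the bases of a partition matroid.

In this notation, the JWP is~\eqref{eq:ultra} for $u,v,w$ in three different blocks.
The minimum of four values occurs at least twice exactly when each value is at least the minimum of the other three.
Therefore Z-freeness reads
\begin{align}\label{eq:Z}
h_{uv} \geq \min\{h_{uz},h_{zw},h_{wv}\} \qquad (u,w \in U_i,\ \ z,v \in U_j,\ \ i \neq j).
\end{align}
We allow $u=w$ or $z=v$ here, since $h_{uv}$ then appears on the right-hand side.

\paragraph{An Explicit Completion.}
Let $r \geq 2$.
Inequality~\eqref{eq:ultra} bounds each undefined coefficient from below in terms of the given ones.
We take the largest of these bounds:
\begin{align}\label{eq:fill}
h_{uv} := \max_{w \in U \setminus U_i} \min\{h_{uw},h_{wv}\} \qquad (u,v \in U_i,\ u \neq v).
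\end{align}
This value is nonnegative and symmetric in $u$ and $v$.

\begin{lem}\label{lem:fill}
If $f$ has the JWP and is Z-free, then the family $(h_{uv})$ given by~\eqref{eq:h} and~\eqref{eq:fill} is anti-ultrametric.
\end{lem}

The two lemmas yield the main theorem (see Section~\ref{sec:proofs} for the proofs).

\begin{thm}[{\cite[Theorem~5]{IMZ18}}]\label{thm:main}
Let $f$ be as in~\eqref{eq:f}.
The coefficients~\eqref{eq:h} are \Mn-convex completable if and only if $f$ has the JWP and is Z-free.
\end{thm}

\begin{remark}
The minimization algorithm of~\cite{IMZ18} starts by computing a completion in $O(|U|^2)$ time from a maximum spanning forest, following Farach--Kannan--Warnow~\cite{FKW95}.
Formula~\eqref{eq:fill} gives the same bound without the forest.
Assume that $f$ has the JWP and is Z-free.
For each $u \in U_i$, find $u^* \notin U_i$ maximizing $h_{uu^*}$.
Then
\[
h_{uv} = \min\{h_{uu^*},h_{u^*v}\} \qquad (v \in U_i - u).
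\]
Indeed, \eqref{eq:fill} gives ``$\geq$'' and also $h_{uu^*} \geq h_{uv}$, whence $h_{u^*v} \geq \min\{h_{u^*u},h_{uv}\} = h_{uv}$ by Lemma~\ref{lem:fill}.
\end{remark}

\section{Proofs}\label{sec:proofs}

\paragraph{Proof of Lemma~\ref{lem:exchange}.}
(only-if part).
Apply the definition to $u \in X = \{u,v\}$ and cancel the linear terms, which are finite.
For $Y = \emptyset$ we get $h_{uv} \geq 0$.
For $Y = \{w\}$ we get $h_{uv} \geq h_{uw}$ from~\eqref{eq:move} or $h_{uv} \geq h_{wv}$ from~\eqref{eq:swap}.

(if part).
Let $X,Y \subseteq U$ and $u \in X \setminus Y$.
As is standard, we pad the smaller of $X$ and $Y$ with new dummy elements, all of whose coefficients are zero.
The values of $g$ do not change, and~\eqref{eq:ultra} persists, because a triple containing a dummy has two zero coefficients and a nonnegative third.
When $v$ is a dummy, \eqref{eq:swap} becomes~\eqref{eq:move}.
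It therefore suffices to prove~\eqref{eq:swap} for $|X| = |Y|$.

Number $X \setminus Y = \{a_1,\dots,a_m\}$ and $Y \setminus X = \{b_1,\dots,b_m\}$ greedily:
for $k = 1,\dots,m$, let $(a_k,b_k)$ maximize $h_{ab}$ over the elements $a \in X \setminus Y$ and $b \in Y \setminus X$ not yet numbered.
For $k<l$, inequality~\eqref{eq:ultra} and the choice of $(a_k,b_k)$ give
\[
h_{a_ka_l} \geq \min\{h_{a_kb_k},h_{b_ka_l}\} = h_{b_ka_l}, \qquad
h_{b_kb_l} \geq \min\{h_{b_ka_k},h_{a_kb_l}\} = h_{a_kb_l}.
\]
Hence
\begin{align}\label{eq:pair}
h_{a_ka_l} + h_{b_kb_l} \geq h_{b_ka_l} + h_{a_kb_l}.
\end{align}
Both sides are symmetric in $k$ and $l$, so~\eqref{eq:pair} holds for all $k \neq l$.

Let $k$ be the index with $u = a_k$, and put $v := b_k$.
By~\eqref{eq:g},
\begin{align*}
g(X)+g(Y) &= C + \sum_{l \neq k} (h_{a_ka_l} + h_{b_kb_l}),\\
g(X-u+v)+g(Y+u-v) &= C + \sum_{l \neq k} (h_{b_ka_l} + h_{a_kb_l}),
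\end{align*}
where $C := g(X-u) + g(Y-v) + h_u + h_v + \sum_{z \in X \cap Y}(h_{uz}+h_{vz})$.
Thus~\eqref{eq:pair} implies~\eqref{eq:swap}.
Nothing has been subtracted, so the argument covers infinite values.
\qed

\paragraph{Proof of Lemma~\ref{lem:fill}.}
Call a coefficient {\it new} if it is defined by~\eqref{eq:fill}.
We prove $h_{uv} \geq \min\{h_{uw},h_{wv}\}$ for distinct $u,v,w$ by induction on the number $t \in \{0,1,2\}$ of new coefficients on the right-hand side.

For $t=0$, the inequality is the JWP if $u$ and $v$ lie in different blocks, and follows from~\eqref{eq:fill} if they lie in the same block.

For $t>0$, we may assume by symmetry that $h_{uw}$ is new.
Then $u$ and $w$ lie in one block, and $h_{uw} = \min\{h_{uz},h_{zw}\}$ for some $z$ outside it.
We have to show that
\[
h_{uv} \geq \min\{h_{uz},h_{zw},h_{wv}\}.
\]
If $v$ lies in the block of $z$, this is~\eqref{eq:Z}.
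Otherwise none of $h_{uz}$, $h_{zw}$, $h_{zv}$ is new.
The induction hypothesis, with $0$ and with $t-1$ new coefficients, then gives
$h_{uv} \geq \min\{h_{uz},h_{zv}\}$ and $h_{zv} \geq \min\{h_{zw},h_{wv}\}$, and the claim follows.
\qed

\paragraph{Proof of Theorem~\ref{thm:main}.}
(only-if part).
An \Mn-convex completion satisfies~\eqref{eq:ultra} by Lemma~\ref{lem:exchange}.
This includes the JWP.
For distinct $u,z,w,v$ it also gives
$h_{uv} \geq \min\{h_{uw},h_{wv}\} \geq \min\{h_{uz},h_{zw},h_{wv}\}$, so~\eqref{eq:Z} holds.

(if part).
For $r=1$, set every $h_{uv}$ to zero.
For $r \geq 2$, use~\eqref{eq:fill} and Lemma~\ref{lem:fill}.
In both cases $(h_{uv})$ is nonnegative and anti-ultrametric, so~\eqref{eq:g} is \Mn-convex by Lemma~\ref{lem:exchange}.
\qed

\end{document}
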